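\documentclass[12pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cB}{\mathscr B}
\newcommand{\cF}{\mathscr F}
\newcommand{\cL}{\mathscr L}
\newcommand{\cP}{\mathscr P}
\newcommand{\cW}{\mathscr W}
\newcommand{\cX}{\mathscr X}
\newcommand{\dO}{\mathcal O}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gr}{gr}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
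\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{proposition*}{Proposition}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Base divisors on singular symplectic varieties]{Base divisors of big and nef line bundles on singular symplectic varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Rie\ss's description of base divisors of big and nef line bundles from irreducible symplectic manifolds to irreducible symplectic varieties with arbitrary singularities and $b_2\geq 6$. A non-trivial base divisor is irreducible and reduced, and the movable part then induces a rational Lagrangian fibration. The main step is a coefficientwise inequality between the Riemann--Roch polynomials of Weil divisors and of line bundles. We derive it from the Hodge--Riemann relations on a dual Lagrangian fibration.
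\end{abstract}

\maketitle

\section*{Introduction}

Minimal models of Kodaira dimension zero are singular in general, and so are the symplectic factors in their Beauville--Bogomolov decomposition. Singular symplectic varieties are far more plentiful than smooth ones. Already for moduli spaces of sheaves on K3 surfaces, their singularities need not be quotient singularities. Their moduli theory and their cones of divisors behave as in the smooth case \cite{BL22,LMP24}. Here we study their linear systems.

The model is the following classical result.

\begin{proposition*}[\cite{May72}]
The fixed part of a big and nef line bundle $H$ on a K3 surface is either zero or a smooth rational curve $C$. The second case occurs exactly when $H=mE+C$, with $m\geq2$ and $E$ an elliptic curve satisfying $E\cdot C=1$.
\end{proposition*}

Rie\ss{} \cite[Theorem 4.7]{Rie18} found the analogue for irreducible symplectic manifolds: a non-trivial base divisor $F$ is irreducible and reduced, and $H=mL+F$ with $L$ movable and isotropic. She assumed that the Riemann--Roch polynomial is strictly monotonic, and that primitive isotropic classes in the closed movable cone induce rational Lagrangian fibrations over $\bP^n$. Jiang \cite{Jia23} proved the first assumption. Agostini and H\"oring \cite{AH25} then showed unconditionally that the fixed divisor is reduced and that $2H$ is movable. The second assumption follows from recent work on the SYZ conjecture \cite{EM26,OAI26a}, on the base of a Lagrangian fibration \cite{OAI26b}, and on multiple fibres \cite{KOS26,KV26}. So Rie\ss's theorem now holds for all smooth $X$.

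Our main theorem removes the smoothness assumption and puts no condition on the singularities in its place.

\begin{theorem*}[see Theorem \ref{thm:main} and Corollary \ref{cor:general}]
Let $X$ be a projective primitive symplectic variety with $\chi(\dO_X)\neq0$, for instance an irreducible symplectic variety. Assume that $b_2(X)\geq6$, or that $X$ has a symplectic resolution. Then the fixed divisor of a big and nef line bundle $H$ on $X$ is either zero, or irreducible and reduced.

If $X$ is $\bQ$-factorial and terminal, the second case occurs if and only if $H\sim M+F$, where $F$ is a prime divisor and $M$ is a movable Weil divisor with $q(M)=0$, $(M,F)>0$ and $h^0(X,M)=RR_X(q(H))$. Then $F$ is the fixed divisor, and $M$ induces a rational Lagrangian fibration.
\end{theorem*}

\begin{corollary*}[see Corollary \ref{cor:sum}]
On such a variety, the tensor product of two big and nef line bundles has no base divisor. In particular, $kH$ has no base divisor for $k\geq2$.
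\end{corollary*}

There are two obstacles in the singular case. Jiang's proof rests on Rozansky--Witten theory, which requires a tangent bundle, at least in the orbifold sense (compare \cite{BS22}). Moreover, the movable part of $H$ is only a Weil divisor, so its Euler characteristic contains correction terms from the singularities. The following inequality deals with both problems.

\begin{theorem*}[see Theorem \ref{thm:RR}]
Let $X$ be a $\bQ$-factorial terminal projective primitive symplectic variety with $b_2(X)\geq6$. Let $\sum a_kx^k$ be its Riemann--Roch polynomial, and let $\sum a_k(D)x^k$ be that of a Weil divisor $D$. Then $|a_k(D)|\leq a_k$ for all $k$.
\end{theorem*}

To prove this, we deform $X$ to a Lagrangian fibration. Divisors which are numerically trivial on the fibres become sections of the dual fibration, and their Euler characteristics become intersection numbers. However singular $X$ is, the dual fibration is an orbifold along these sections. Interpolating their classes to imaginary parameters produces primitive cohomology classes, and the inequality follows from the Hodge--Riemann relations.

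The Lagrangian fibration is provided by the generalised abundance theorem of the recent preprint \cite{OAI26c}, on which our results depend. We do not treat singular varieties with $b_2\leq5$ in general, and we prove $q(F)<0$ only in the smooth case.

\medskip

Sections \ref{sec:basic} and \ref{sec:RR} contain basic facts and the reduction to a Lagrangian fibration. The inequality is proved in Sections \ref{sec:dual} to \ref{sec:HR}. The main theorem is stated in Section \ref{sec:main} and proved in Section \ref{sec:proof}. Section \ref{sec:discussion} discusses its assumptions, and Section \ref{sec:smooth} returns to manifolds.

\section{Basic facts on primitive symplectic varieties}\label{sec:basic}

We work over $\bC$. An open subset is \emph{big} if its complement has codimension at least two.

\begin{definition}
A \emph{symplectic variety} is a normal variety $X$ with a symplectic form $\sigma$ on $X_{\rm reg}$ which extends holomorphically to a resolution. It is \emph{primitive} if it is projective, $H^1(X,\dO_X)=0$, and $\sigma$ spans $H^0(X_{\rm reg},\Omega^2)$.
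\end{definition}

We write $\dim X=2n$. Symplectic varieties have canonical singularities and trivial canonical bundle, and their quasi-\'etale covers are symplectic. The irreducible symplectic varieties of the decomposition theorem are primitive and have $\chi(\dO_X)=n+1$.

Let $X$ be primitive symplectic. We normalize the Beauville--Bogomolov--Fujiki form by $\int_X\alpha^{2n}=q(\alpha)^n$, with $q$ positive on ample classes, and we write $(\ ,\ )$ for the bilinear form. It is a multiple of an integral form of signature $(3,b_2-3)$. All deformations are locally trivial, and their fibres may be non-projective. They preserve $q$, they admit simultaneous resolutions, and they satisfy the local Torelli theorem \cite[Sections 4 and 5]{BL22}.

Suppose now that $X$ is $\bQ$-factorial and terminal. Then so are its small deformations \cite[Section 5]{BL22}. By a \emph{model} of $X$ we mean a birational $\bQ$-factorial terminal primitive symplectic variety. Any two models are isomorphic in codimension one and deformation equivalent, and the identification of their divisor classes is a parallel transport \cite[Theorem 6.16]{BL22}.

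A class is \emph{$q$-nef} if it pairs non-negatively with every prime divisor. A Weil divisor is \emph{movable} if its linear system is non-empty and has no fixed component. Distinct prime divisors pair non-negatively \cite[Theorem 3.13]{KMPP19}. Hence movable divisors and nef classes are $q$-nef.

\begin{proposition}\label{prop:models}
Let $X$ be a $\bQ$-factorial terminal primitive symplectic variety with $b_2(X)\geq5$, and let $\alpha\in\NS(X)_\bQ$.
\begin{enumerate}
\item If $\alpha$ lies in the closed positive cone, then some monodromy operator maps it to a $q$-nef class.
\item If $\alpha$ is $q$-nef, then it is nef on some model of $X$.
\end{enumerate}
If $X$ is smooth and $\alpha$ is effective, then (2) holds for any $b_2$.
\end{proposition}

This is contained in \cite[Theorems 1.2 and 1.6, Propositions 5.8 and 7.7]{LMP24}; see also the proofs of \cite[Lemmas 2.14 and 2.19]{KL22}. The last sentence is proved in \cite{MZ13}.

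\begin{theorem}[\cite{OAI26c}]\label{thm:abundance}
Let $(X,\Delta)$ be a projective klt pair with $K_X+\Delta$ pseudo-effective. Let $M$ be a nef $\bQ$-Cartier divisor such that $K_X+\Delta+M$ is nef. Then $K_X+\Delta+M$ is numerically equivalent to a semiample $\bQ$-divisor.
\end{theorem}

In particular, nef $\bQ$-divisors on a primitive symplectic variety are semiample. A non-zero isotropic nef divisor therefore defines a \emph{Lagrangian fibration}, that is, a morphism as in the next theorem. For smooth $X$ the theorem is due to Matsushita.

\begin{theorem}[{\cite[Theorem 3]{Schw20}}]\label{thm:fibration}
Let $\pi\colon X\to B$ be a surjection with connected fibres from a primitive symplectic variety to a normal projective variety, with $0<\dim B<2n$. Then $B$ has dimension $n$ and Picard number one. The general fibre is an abelian variety contained in $X_{\rm reg}$. Every component of every fibre has dimension $n$, meets $X_{\rm reg}$, and is Lagrangian.
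\end{theorem}

We use Kawamata--Viehweg vanishing in the following form. Let $X$ be klt with $K_X\sim0$, let $c\colon X\to Z$ be projective, and let $D$ be a $c$-nef and $c$-big $\bQ$-Cartier Weil divisor. Then $R^ic_*\dO_X(D)=0$ for $i>0$.

\section{Riemann--Roch polynomials of Weil divisors}\label{sec:RR}

\begin{proposition}\label{prop:RR}
To every $\bQ$-Cartier Weil divisor $D$ on a primitive symplectic variety $X$ one can attach a polynomial $RR_{X,D}\in\bR[x]$ with leading term $x^n/(2n)!$ such that the following hold.
\begin{enumerate}
\item For every Cartier divisor $N$ one has $\chi(X,\dO_X(D+N))=RR_{X,D}(q(D+N))$.
\item The polynomial $RR_X:=RR_{X,0}$ is a deformation invariant.
\item Let $g$ be a parallel transport from $X$ to a projective deformation $X'$. Then every $(1,1)$-class in $g([D]+H^2(X,\bZ))$ is the class of a $\bQ$-Cartier Weil divisor $D'$ with $RR_{X',D'}=RR_{X,D}$.
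\end{enumerate}
\end{proposition}

\begin{proof}
Let $f\colon Y\to X$ be the functorial log resolution, and represent $K_Y$ by an effective exceptional divisor. Put $E=\lceil f^*D\rceil-f^*D$. This exceptional $\bQ$-divisor does not change when we add $N$ to $D$. Relative vanishing gives $Rf_*\dO_Y(K_Y+\lceil f^*D\rceil)=\dO_X(D)$. Thus $\chi(X,\dO_X(D+N))$ is the value at $[D+N]$ of the polynomial function
\[
\alpha\longmapsto\int_Y\exp(f^*\alpha+K_Y+E)\,{\rm td}(Y)
\]
on $H^2(X,\bC)$.

The class $\exp(K_Y+E)\,{\rm td}(Y)$ remains a sum of $(p,p)$-classes in a simultaneous resolution of any deformation. So the function is invariant under the Hodge circle actions of all small deformations. By local Torelli, these generate a Zariski dense subgroup of ${\rm SO}(q)$. The function is therefore a polynomial in $q(\alpha)$, which we call $RR_{X,D}$. This proves (1) and (2).

For (3), transport $(f,E)$ to $(f'\colon Y'\to X',E')$, and let $a$ be the given class. Then $f'^*a+E'$ is integral and of type $(1,1)$, so it is the class of a divisor $G$. A multiple of $a$ is the class of a line bundle on $X'$, and $H^1(Y',\dO_{Y'})=0$. Hence $G-E'$ is $\bQ$-linearly equivalent to a pullback. It follows that $D'=f'_*G$ is $\bQ$-Cartier with $\lceil f'^*D'\rceil-f'^*D'=E'$.
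\end{proof}

\begin{theorem}\label{thm:RR}
Let $X$ be a $\bQ$-factorial terminal primitive symplectic variety with $b_2(X)\geq6$, and let $D$ be a Weil divisor on $X$. Then all coefficients of $RR_X+RR_{X,D}$ and of $RR_X-RR_{X,D}$ are non-negative.
\end{theorem}

The proof ends in Section \ref{sec:HR}. Its first step is a deformation.

\begin{lemma}\label{lem:reduction}
It suffices to prove the conclusion of Theorem \ref{thm:RR} in the following situation.
\begin{itemize}
\item[$(*)$] The variety $X$ is primitive symplectic and has a Lagrangian fibration $\pi\colon X\to B$. The Weil divisor $D$ is $\bQ$-Cartier. There is a Cartier divisor $N$ such that $D$ and $N$ span a negative definite plane and are numerically trivial on all fibres of $\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
By Proposition \ref{prop:RR} we may deform $X$, provided that we keep track of the coset $\Lambda_D=[D]+H^2(X,\bZ)$.

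Choose orthogonal classes $\ell_0\neq0$ and $a_0$ in $H^{1,1}(X,\bR)$ with $q(\ell_0)=0$ and $q(a_0)<0$. Choose $a\in\Lambda_D$ with direction close to that of $a_0$. The space $a^\perp$ is indefinite of dimension at least five. By Meyer's theorem it contains rational isotropic lines, and these are then dense among the real ones. So there is an integral isotropic class $\ell\perp a$ with direction close to that of $\ell_0$. By local Torelli, $\ell$ becomes algebraic on a small projective deformation. By Proposition \ref{prop:models} we may therefore assume that $\ell$ is nef on $X$ and that $\Lambda_D\cap\ell^\perp\neq\emptyset$.

Let $A$ be ample on $X$. Let $\cX\to T$ be the family of small deformations on which $A$ and $\ell$ stay algebraic, and take $t_0\in T$ very general. Then $\ell$ is nef on $X_{t_0}$, hence semiample, and each function $h^0(X_t,k\ell)$ is constant near $t_0$. After shrinking $T$ around $t_0$, a multiple of $\ell$ defines a morphism $\phi\colon\cX\to\bP^r\times T$. Its Stein factorization on each $X_t$ is a Lagrangian fibration.

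On $X_{t_0}$, the rational Hodge structure $V=\langle A,\ell\rangle^\perp$ is irreducible. It contains $\sigma$, so it restricts to zero on a resolution of any component of a fibre. By strictness of weights, it restricts to zero on the fibre itself. Thus all of $\ell^\perp=V\oplus\bQ\ell$ vanishes in the stalks of $R^2\phi_*\bQ$ along $\bP^r\times\{t_0\}$. By compactness, the same holds along $\bP^r\times\{t\}$ for $t$ near $t_0$.

The space $V_\bR\cap H^{1,1}(X_{t_0})$ is negative definite of dimension $b_2-4\geq2$. Approximate two independent directions in it by a class in $\Lambda_D\cap\ell^\perp$ and by an integral class in $\ell^\perp$. By local Torelli, both classes are algebraic on some $X_t$ with $t$ near $t_0$. This is situation $(*)$.
\end{proof}

\section{The dual fibration}\label{sec:dual}

We begin with a local construction. Let $\pi\colon Y\to U$ be a projective equidimensional morphism from a possibly analytic symplectic variety to a manifold, whose general fibre is a Lagrangian abelian variety. Let $A$ be a relatively ample line bundle.

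A one-form $\xi$ on $U$ corresponds under $\sigma$ to a vertical vector field $v_\xi$ on $Y$. We refer to the flows of these fields simply as \emph{the flows}. Pulling back the Atiyah extension of $A$ along $v_\xi$ gives a class $\kappa(\xi)\in H^1(Y,\dO_Y)$, and thus a line bundle $L_\xi=\exp(2\pi i\kappa(\xi))$. Since $\kappa$ is given by a class in $H^1(Y,\pi^*T_U)$, the $L_\xi$ come from a universal line bundle $\cL$ on $Y\times_UT^*U$.

The first part of the next lemma goes back to Matsushita \cite{Mat05}; compare also \cite{Schn23}.

\begin{lemma}\label{lem:direct}
The morphism $\pi$ is flat, and $\kappa$ induces isomorphisms $\Omega^i_U\cong R^i\pi_*\dO_Y$ which commute with base change. Near the zero section of $T^*U$, the derived direct image of $\cL$ is $\omega_U[-n]$, placed on the zero section.
\end{lemma}

\begin{proof}
Flatness holds because $Y$ is Cohen--Macaulay. Cup product gives maps $\Omega^i_U\to R^i\pi_*\dO_Y$, which are generically bijective. The composition
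\[
\omega_U\to R^n\pi_*\dO_Y\cong R^n\pi_*\omega_Y\to\omega_U
\]
with the trace is a non-zero constant: on a smooth fibre $Y_t$ it is a universal multiple of $A^n\cdot Y_t$. As $\Omega^i_U\otimes\Omega_U^{n-i}\to\omega_U$ is perfect, each of our maps is split injective. The sheaves $R^i\pi_*\dO_Y\cong R^i\pi_*\omega_Y$ are torsion-free \cite{Tak95}, so the maps are bijective. Base change follows from local freeness.

Now represent the direct image of $\cL$ locally by a minimal complex of free modules. By the first part, its differentials vanish along the zero section. Their linear parts are given by cup product with $\kappa(\xi)$, as in \cite{GL87}. So the associated graded complex for the ideal of the zero section is the Koszul complex of the tautological one-form. This proves the last claim.
\end{proof}

We say that $\pi$ has \emph{no multiple fibres} if the multiplicities of $\pi^*T$ are coprime for every prime divisor $T\subset U$. In that case Zariski's lemma and equidimensionality give:
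\begin{itemize}
\item[(Z)] A vertical $\bQ$-Cartier Weil divisor which is numerically trivial on the fibres is the pullback of a divisor on $U$.
\end{itemize}

\medskip

Now let $\pi\colon X\to B$ be a Lagrangian fibration of a primitive symplectic variety, and fix an ample line bundle $A$ on $X$. Let $B_1\subset B_{\rm reg}$ be a big open subset, which we shrink when necessary. Let $\cB_1\to B_1$ be the smooth root stack whose order along a prime divisor $T$ is the greatest common divisor of the multiplicities of $\pi^*T$. The normalized pullback $X_1\to\cB_1$ of $X$ has no multiple fibres. It is \'etale over $X$ in codimension one, so Lemma \ref{lem:direct} applies to it.

By that lemma and Artin's theorem \cite[8.3]{BLR90}, the relative Picard functor is representable, and $P_1=\Pic^0(X_1/\cB_1)$ is a smooth group space. The map $\exp\colon T^*\cB_1\to P_1$, $\xi\mapsto L_\xi$, is surjective and \'etale. By (Z), $P_1$ is separated over the points of codimension one. Hence it is a quasi-projective scheme over their local rings \cite{Ana73}, \cite[6.4]{BLR90}.

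Let $\mathcal N$ be a Poincar\'e bundle, which exists locally on $P_1$. Consider the Deligne pairing \cite{Elk89}
\[
\Theta=\langle\mathcal N,\mathcal N,A,\dots,A\rangle^{-1}.
\]
It is independent of the choice of $\mathcal N$, because $\mathcal N\cdot A^{n-1}=0$ on the fibres. So it is a line bundle on $P_1$. It is trivialized along the zero section, and $[2]^*\Theta\cong\Theta^4$ compatibly with this trivialization. On a general fibre, $\Theta$ is the polarization given by the Hodge--Riemann form of $A$. By \cite[Th\'eor\`eme VIII.2]{Ray70} we may shrink $B_1$ so that $\Theta$ is relatively ample.

Let $R_k$ be the direct image of $\Theta^k$ on $B$, and let $V$ be the coarse space of $P_1$. We compactify $V$ by the method of Sacc\`a \cite{Sac24}.

\begin{proposition}\label{prop:W}
The algebra $\bigoplus R_k$ is finitely generated. The variety $W=\Proj_B\bigoplus R_k$ is primitive symplectic and contains $V$ as a big open subset. In particular, all fibres of $W\to B$ have dimension $n$.
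\end{proposition}

\begin{proof}
Choose a multisection $S$ of $\pi$. Over a dense open subset of $B$, the formula $x\mapsto\sum_{y\in S_{\pi(x)}}\phi_A(x-y)$ defines a finite \'etale map from $X$ to $P_1$. Here $\phi_A$ is the isogeny attached to $A$. Let $\sigma'$ be the trace of $\sigma$ along this map.

Up to a constant, the map sends $v_\xi$ to the translation field defined by $\xi$. Hence the contraction of the closed form $\sigma'$ with this field is a fixed non-zero multiple of $\xi$. Subtract from $\sigma'$ the pullback of its restriction to the zero section, and rescale. We obtain a form $\sigma_P$ such that $\exp^*\sigma_P$ is the canonical form of the cotangent bundle. So $\sigma_P$ is regular and symplectic on all of $P_1$. It was obtained from $\sigma$ by traces and pullbacks, so it is holomorphic on every smooth projective birational model of $V$.

Let $Y\to B$ be a resolution of a projective compactification of $V$ which leaves the generic fibre unchanged. Let $E$ be the sum of the prime divisors of $Y$ which are not divisors on $V$. The divisor of $\sigma_P^n$ is effective and supported on $E$. So for small $\varepsilon>0$, the divisor $K_Y+\varepsilon E$ is equivalent to an effective divisor with support $E$.

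The divisor $E$ is very exceptional over $B$: it is vertical, and every prime divisor of $B$ is dominated by a prime divisor which is not in $E$. By \cite[Theorem 1.8]{Bir12}, a $(K_Y+\varepsilon E)$-MMP over $B$ terminates and contracts exactly $E$. The result $Y'$ is $\bQ$-factorial and klt, has $K_{Y'}\sim0$, and is isomorphic to $V$ in codimension one.

On $Y'$ the divisor $\Theta$ is big over $B$. By \cite{BCHM10} its section algebra is finitely generated, and its ample model $W$ is klt with $K_W\sim0$. As $\Theta$ is relatively ample on $V$, the variety $W$ contains $V$, necessarily as a big open subset. Thus $W$ is symplectic. It is primitive because it is rationally dominated by $X$. The last assertion is Theorem \ref{thm:fibration}.
\end{proof}

The next proposition includes the statement that $B$ has quotient singularities. For smooth $X$ this is a step in \cite{OAI26b}; see also \cite{Fin26}. We need the version for singular $X$ with multiple fibres, together with the statement about $W$.

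\begin{proposition}\label{prop:stack}
The stack $\cB_1$ extends to a smooth Deligne--Mumford stack $\cB$ with coarse space $B$. Let $\cW\to\cB$ be the normalized pullback of $W$. Then the zero section extends to a section of $\cW$, along which $\cW$ is smooth over $\cB$.
\end{proposition}

\begin{proof}
\emph{Step 1: The zero section extends to $W$.} Take $k$ sufficiently divisible. Let $J_k\subset\dO_B$ be the non-zero ideal formed by the values of $R_k$ on the zero section. Pullback by $[2]$ shows that $J_k\subset J_{4k}=J_k^4$. So $J_k=\dO_B$ by Nakayama's lemma, and the zero section extends.

Fix $b\in B$, and let $z\in W$ be its image under the zero section. If $s\in R_k$ does not vanish at $z$, then neither does $[2]^*s$. Therefore $[2]^*$ is a local endomorphism of $O=\dO_{W,z}$ over $\dO_{B,b}$.

\emph{Step 2: The ring $O$ is formally a cone.} Let $I^{(j)}\subset O$ be the ideal of functions which vanish to order at least $j$ at the generic point of the zero section. Put $\gr_j=I^{(j)}/I^{(j+1)}$ and $\gr=\bigoplus\gr_j$. Each $\gr_j$ is a finite $\dO_{B,b}$-module. Over $B_1$ it is the direct image of $\Sym^jT_{\cB_1}$.

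The endomorphism $[2]^*$ acts on $\gr_j$ by $2^j$. Its eigenspaces identify the algebra $O/I^{(j)}$ with $\gr/\gr_{\geq j}$. Since $\widehat O$ is a domain, the ideals $I^{(j)}\widehat O$ have intersection zero. Chevalley's lemma now gives
\begin{equation}\label{eq:cone}
\widehat O\cong\prod_{j\geq0}\gr_j\otimes\widehat\dO_{B,b}.
\end{equation}
By Proposition \ref{prop:W}, the ring $\prod_j\gr_j/\mathfrak m_b\gr_j$ is Noetherian of dimension $n$. Hence $\gr/\mathfrak m_b\gr$ is a finitely generated algebra of dimension $n$. Lift a homogeneous system of parameters of common degree $r$ to $f_1,\dots,f_n\in\gr_r$. Then $\gr$ is finite over $\dO_{B,b}[f_1,\dots,f_n]$. So over a neighbourhood $U$ of $b$, the $f_i$ are forms of degree $r$ on the cotangent spaces of $\cB_1$ without a non-trivial common zero.

\emph{Step 3: Charts.} Let $S\subset(\Sym^r\bC^n)^n$ be the complement of the resultant hypersurface. It is affine, and $\GL_n$ acts on it with finite stabilizers. By Luna's slice theorem, $[S/\GL_n]$ is \'etale locally over the affine variety $S/\GL_n$ of the form $[S'/G]$, where $S'\subset S$ is a slice and $G$ is finite.

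The $f_i$ define a morphism $\cB_1|_U\to[S/\GL_n]$. The induced map to $S/\GL_n$ extends to $U$ by normality. Replace $U$ by an \'etale neighbourhood of $b$ and pull back $S'$. We obtain a $G$-torsor over $\cB_1|_U$ with trivial tangent bundle. This torsor is a variety, because the stabilizers of $\cB_1$ act faithfully on the tangent spaces.

Let $\widetilde U$ be the normalization of $U$ in this torsor. Its tangent sheaf is free. The normalized pullback of $X$ to $\widetilde U$ is symplectic and equidimensional over $\widetilde U$. A general complete intersection of dimension $n$ in it has rational singularities and is finite over a neighbourhood of any given point of $\widetilde U$. So $\widetilde U$ has rational singularities \cite[Proposition 5.13]{KM98}. They are canonical, as $K_{\widetilde U}\sim0$. The Lipman--Zariski conjecture holds for klt varieties \cite[Theorem 6.1]{GKKP11}, so $\widetilde U$ is smooth. The stacks $[\widetilde U/G]$ extend $\cB_1$, and they glue by purity of the branch locus.

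\emph{Step 4: Smoothness of $\cW$.} The resultant of the $f_i$ is invertible on a big open subset of $\widetilde U$, hence on all of $\widetilde U$. So $\Sym T_{\widetilde U}$ is finite over $\dO_{\widetilde U}[f_1,\dots,f_n]$. It follows that, over $\dO_{B,b}$, the normalized pullback of $\Spec\gr$ to $\widetilde U$ is $T^*\widetilde U$. Normalization commutes with completion, so \eqref{eq:cone} proves the claim.
\end{proof}

\section{Divisors which are numerically trivial on the fibres}\label{sec:sections}

In this section and the next we are in situation $(*)$. Put $\Gamma=\bZ D\oplus\bZ N$. A numerically trivial line bundle on a projective scheme has torsion first Chern class. Since $B$ is compact, there is therefore an integer $m>0$ with the following property:
\begin{equation}\label{eq:m}
\text{for $C\in\Gamma$, locally over $B$, one has $\dO_X(mC)=\exp(\eta)$ with $\eta\in R^1\pi_*\dO_X$.}
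\end{equation}
Every multiple of $m$ has the same property.

Let $\cX\to\cB$ be the normalized pullback of $X$. Let $\mu\colon\cW_m\to\cW$ be the normalization of $\cW$ in the multiplication map $[m]$ of its generic fibre. Thus $\mu$ is finite, and the generic fibre of $\cW_m$ is again the dual abelian variety.

Let $U$ be a small ball in a chart of $\cB$. We write $X_U$, $W_U$ and $W_{m,U}$ for the pullbacks to $U$, and $X_b$ for the fibres of $X_U$. The spaces $X_U$ and $W_U$ are symplectic, and $X_U\to U$ has no multiple fibres. The flows on $W_U$ extend the translations by the $L_\xi$.

Call a sheaf on $X_U$ \emph{admissible} if it has the form $\cF=\tau\otimes L_\xi$, where $\tau$ is reflexive of rank one and $\tau^{[m]}\cong\dO$. By \eqref{eq:m}, the sheaves $\dO_\cX(C)$ with $C\in\Gamma$ are locally admissible.

On the general fibres of $W_{m,U}$, translation by $\cF$ covers the translation by $L_{m\xi}$ on $W_U$. It therefore extends to an automorphism of the normalization $W_{m,U}$. Let $s_\cF$ be the image of the zero section under this automorphism. For $C\in\Gamma$ we obtain a global section $s_C\colon\cB\to\cW_m$.

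By Proposition \ref{prop:stack}, the flows identify a neighbourhood of the zero section in $T^*\cB$ with one in $\cW$. In these coordinates, multiplication by $m$ is a local isomorphism. So the same description holds for $\cW_m$, and $\mu$ is \'etale along the zero section. By translation, $\mu$ is \'etale along every $s_\cF$.

\begin{lemma}\label{lem:trivial}
Let $\cF$ be admissible.
\begin{enumerate}
\item If $\cF$ is trivial on the general fibre, then it is trivial locally over $U$.
\item If $s_\cF(b)=0$, then $\cF\cong L_\xi$ over a neighbourhood of $b$, with $\xi(b)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), the sheaf $\cF$ is locally over $U$ given by a vertical divisor, so (Z) applies. In (2), write $s_\cF=s_{L_\xi}$ near $b$ with $\xi(b)=0$, and apply (1) to $\cF\otimes L_{-\xi}$.
\end{proof}

The next proof uses Arinkin's method \cite{Ari11} of linearizing a line bundle with non-zero cohomology.

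\begin{proposition}\label{prop:vanishing}
An admissible sheaf $\cF$ is flat over $U$. If $s_\cF(b)\neq0$, then $H^*(X_b,\cF|_{X_b})=0$.
\end{proposition}

\begin{proof}
Fix $\tau$. By Lemma \ref{lem:trivial} we may shrink $U$ so that $\tau$ has the same order as its restriction to a general fibre. Let $X'\to X_U$ be the associated cyclic cover. It is symplectic and has connected fibres over $U$, so Lemma \ref{lem:direct} applies to it. As $\tau$ is a direct summand of the direct image of $\dO_{X'}$, it is flat over $U$.

Consider the closed analytic subsets
\[
\Sigma=\{(b,\xi)\mid H^*(X_b,\tau\otimes L_\xi)\neq0\},\qquad Z=\{(b,\xi)\mid s_{\tau\otimes L_\xi}(b)=0\}
\]
of $T^*U$. We must show that each irreducible component $\Sigma_0$ of $\Sigma$ lies in $Z$. Locally, $\Sigma$ is the support of a complex of free modules in degrees $0,\dots,n$. So $\dim\Sigma_0\geq n$ by the acyclicity lemma. Let $d$ be the generic rank of $\Sigma_0\to U$.

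\emph{Step 1: Choice of a fibre.} A symplectic variety has finitely many symplectic leaves \cite{Kal06}. The orbit of a point $x$ under the flows has dimension equal to the rank at $x$ of $\pi$ restricted to the leaf of $x$. By generic smoothness, the points where this rank is less than $d$ have an image of dimension less than $d$. We can therefore choose $b\in U$ such that $\dim(\Sigma_0\cap T_b^*U)\geq n-d$ and all orbits in $X'_b$ have dimension at least $d$.

Let $G\subset\Aut^0(X'_b)$ be the Zariski closure of the flows. It is connected and commutative. A closed $G$-orbit $T\subset X'_b$ is thus an abelian variety of dimension at least $d$. Since $A|_T$ is ample, every element of $\Pic^0(T)$ is the restriction of some $g^*A\otimes A^{-1}$ with $g\in G$. So $\Pic^0(X'_b)\to\Pic^0(T)$ is a surjection of algebraic groups. Put
\[
K=\ker\big(T_b^*U=H^1(X'_b,\dO)\to H^1(T,\dO)\big).
\]
Then $\dim K\leq n-d$. The image of $H^1(X'_b,\bZ)$ has finite index in $H^1(T,\bZ)$. Hence every coset of $K$ meets the image of $H^1(X'_b,\bR)$.

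\emph{Step 2: The component $\Sigma_0$ contains a coset of $K$.} The flows act trivially on the locally free sheaf $R^1\pi_*\dO_{X'}$, since they do so generically. Hence $G$ fixes every $L\in\Pic^0(X'_b)$. The lifts of the elements of $G$ to $L$ form a central extension of $G$ by $\bC^*$.

Suppose that $h=h^i(X'_b,L)>0$ for some $i$. The extension acts with weight $h$ both on $L^h$ and on $\det H^i(X'_b,L)$. So $L^h$ is $G$-linearizable. Then $L^h|_T$ is defined by a character of the stabilizer of a point, which leaves only countably many possibilities.

It follows that $\Sigma\cap T_b^*U$ lies in countably many cosets of $K$. By Baire's theorem and the dimension estimates, $\Sigma_0$ contains an open subset of one of these cosets. Being closed and analytic, it contains the whole coset.

\emph{Step 3: Conclusion.} By Step 1, this coset contains a class coming from $H^1(X'_b,\bR)$. The real class extends to a neighbourhood of the fibre. It gives a one-form $\eta$ near $b$ such that $(b,\eta(b))\in\Sigma_0$ and $L_\eta$ is unitary flat on $X'$.

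The higher direct images of $\omega_{X'}\otimes L_\eta$ are torsion-free, by \cite{Tak95} applied to a resolution. So are their direct summands $R^i\pi_*(\tau\otimes L_\eta)$. One of these is non-zero at $b$. Therefore $\tau\otimes L_\eta$ has non-zero cohomology on the general fibre, and so it is trivial there. By Lemma \ref{lem:trivial} it is trivial over a neighbourhood of $b$.

By Lemma \ref{lem:direct}, the set $\Sigma$ now coincides with the graph of $\eta$ near $(b,\eta(b))$. This graph lies in $Z$. Since $\Sigma_0$ is irreducible, $\Sigma_0\subset Z$.
\end{proof}

A \emph{sector} is a connected component $S$ of the inertia stack of $\cB$. Its points are pairs $(b,g)$ with $g$ in the stabilizer of $b$. Near its zero locus, the section $s_C$ is given by a small one-form $\xi$.

Let $Z$ be a connected component of the zero locus of $s_C$ on $S$. Let $i_Z\in\bQ$ be its contribution to the intersection number of the graph of $\xi|_S$ with the zero section of $T^*S$. Let $\lambda_Z$ be the root of unity by which $g$ acts on the line $H^0(X_b,\dO_\cX(C)|_{X_b})$, for $(b,g)\in Z$.

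\begin{corollary}\label{cor:index}
For $C\in\Gamma$ one has
\[
\chi(X,\dO_X(C))=\sum_S(-1)^{\dim S}\sum_{Z\subset S}\lambda_Z\,i_Z .
\]
\end{corollary}

\begin{proof}
The variety $X$ is the coarse space of $\cX$, and the two agree in codimension one. So the left hand side equals $\chi(\cB,R\pi_*\dO_\cX(C))$. By Proposition \ref{prop:vanishing}, this complex is supported on the zero locus of $s_C$. Near that locus, Lemma \ref{lem:trivial} gives $\dO_\cX(C)\cong L_\xi\otimes\pi^*\lambda$ for a line bundle $\lambda$. By Lemma \ref{lem:direct}, the complex is $\lambda\otimes(\Omega^\bullet_\cB,\xi\wedge)$ there.

Apply the orbifold Riemann--Roch theorem \cite{Kaw79}. Let $S$ be a sector of dimension $d$ with conormal bundle $N_S^*$. Since $\xi$ is invariant, its component in $N_S^*$ vanishes. So the Koszul complex restricts on $S$ to the product of $\sum(-1)^j\bigwedge^jN_S^*$ and $(\Omega_S^\bullet,\xi\wedge)$. The first factor cancels the denominator in the Riemann--Roch formula. The Chern character of the second is $(-1)^d$ times the top Chern class of $\Omega_S$, localized at the zeros of $\xi$. This class has top degree. Hence the Todd class contributes $1$, and $\lambda$ contributes $\lambda_Z$.
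\end{proof}

For $C=0$, this cancellation appears in \cite[Section 4]{Liu26}, following \cite{MX26,OAI26b}.

\section{Proof of the Riemann--Roch inequality (Theorem \ref{thm:RR})}\label{sec:HR}

We keep the notation of Section \ref{sec:sections}. We first express Corollary \ref{cor:index} as a Hermitian pairing of cohomology classes.

Consider the open substack of $\cW_m$ which is \'etale over the smooth locus of $\cW\to\cB$. It contains all $s_C$, and the flows are transitive on the connected components of its fibres. Let $\cP$ be the union of those components which meet some $s_C$ with $C\in\Gamma$. By \eqref{eq:m}, finitely many $C$ suffice. So $\cP$ is Zariski open by \cite[15.6.5]{EGA}.

A point $p\in\cP$ over $b$ equals $s_\cF(b)$ for some admissible $\cF$. By Lemma \ref{lem:trivial}, two choices of $\cF$ differ by an $L_\xi$ with $\xi(b)=0$. A trivialization of $L_\xi|_{X_b}$ identifies their restrictions to $X_b$, and it is unique up to a scalar. In particular, an element $g$ of the stabilizer of $p$ has a $\bC^*$-torsor of lifts to $\cF|_{X_b}$.

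Let $e$ be a common multiple of the orders of all stabilizers of $\cB$. The lifts whose $e$-th power is the identity form a torsor under the $e$-th roots of unity. These torsors form a finite \'etale cover $Q$ of the inertia stack of $\cP$. To trivialize it locally, choose $\cF$ such that $s_\cF$ is $g$-invariant. Then $\cF$ can be linearized, by Lemma \ref{lem:trivial}, and one twists it by the $L_\xi$ with $\xi$ invariant.

By the Riemann existence theorem, $Q$ is a smooth separated algebraic stack which is quasi-finite over $W$. Its part $Q_S$ over a sector $S$ has pure dimension $2\dim S$.

For $C\in\Gamma$, the stabilizers act canonically on $\dO_\cX(C)$. So $\Gamma$ acts on $Q$ by translations, and $s_C$ lifts to sections $\tilde s_C\colon S\to Q_S$. On
\[
\mathcal H=\bigoplus_SH_c^{2\dim S}(Q_S,\bC)
\]
consider the Hermitian form and the classes
\[
h(u,u')=\sum_S(-1)^{\dim S}\int_{Q_S}u\cup\overline{u'},\qquad
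u_C=\frac1{\sqrt e}\sum_S\sum_{\zeta^e=1}\zeta\,[\zeta\cdot\tilde s_C(S)].
\]
The section $\tilde s_C$ meets $\zeta\cdot\tilde s_0$ exactly along the components $Z$ with $\lambda_Z=\zeta$. Corollary \ref{cor:index} and translation invariance therefore give
\begin{equation}\label{eq:gram}
h(u_C,u_{C'})=\chi(X,\dO_X(C'-C))\qquad\text{for all }C,C'\in\Gamma .
\end{equation}

\begin{lemma}\label{lem:polynomial}
There are polynomial maps $u^0,u^1\colon\Gamma_\bC\to\mathcal H$ with $u^j(C)=u_C$ for all $C\in jD+m\Gamma$. The maps $u^\pm=u^0\pm u^1$ satisfy
\[
h(u^\pm(x),u^\pm(y))=2\,(RR_X\pm RR_{X,D})\big(q(x-\bar y)\big)\qquad\text{for all }x,y\in\Gamma_\bC.
\]
\end{lemma}

\begin{proof}
Let $C\in m\Gamma$. By \eqref{eq:m}, translation by $C$ is locally over $B$ isotopic to the identity, through the translations by $\exp(t\eta)$. So it acts trivially on the higher direct images with compact support of $\bC$ under $Q\to B$. By the Leray spectral sequence, $m\Gamma$ acts unipotently on $\mathcal H$. This gives the polynomial maps.

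By \eqref{eq:gram} and Proposition \ref{prop:RR}, the number $h(u^i(x),u^j(y))$ equals $RR_X(q(x-\bar y))$ for $i=j$, and $RR_{X,D}(q(x-\bar y))$ for $i\neq j$, whenever $x$ and $y$ lie in the respective cosets. Both sides are polynomial in $(x,\bar y)$. So these identities hold everywhere.
\end{proof}

Let $\ell$ be an ample class on $B$. We use the same letter for its pullbacks. The class $\Theta$ is relatively ample on $W$, so we can choose $c_0$ such that $\Theta+c\ell$ is ample for all $c\geq c_0$. Let $\omega_c$ be the pullback of $\Theta+c\ell$ to $Q$.

\begin{lemma}\label{lem:primitive}
There is a constant $\gamma>0$, independent of $m$, such that
\[
\omega_c\cup u^j(x)=\big(c-\gamma m^2q(x)\big)\,\ell\cup u^j(x)\qquad\text{for all }x\in\Gamma_\bC.
\]
\end{lemma}

\begin{proof}
For $C\in\Gamma$, the section $\mu\circ s_C$ induces a morphism $B\to W$. Over $B_1$ it classifies the line bundle $\dO_X(mC)$. By the definition of $\Theta$,
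\[
(\mu\circ s_C)^*\Theta\cdot\ell^{n-1}=-m^2\int_XC^2A^{n-1}\ell^{n-1}.
\]
We have $q(\ell)=(\ell,C)=0$. So the Fujiki relation shows that the integral is a positive constant times $q(C)(A,\ell)^{n-1}$. Since $B$ has Picard number one, $(\mu\circ s_C)^*\Theta\equiv-\gamma m^2q(C)\,\ell$ with $\gamma>0$.

This proves the formula for $x\in jD+m\Gamma$. Both sides are polynomial in $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RR}]
By Lemma \ref{lem:reduction} we may assume $(*)$. Let $\rho>0$ be such that $\gamma\rho$ is rational. Choose $m$ so divisible that $c=\gamma m^2\rho\geq c_0$.

By Zariski's main theorem, the coarse space of $Q_S$ is open in a normal projective scheme $\overline Q_S$ which is finite over $W$. The class $\omega_c$ extends to an ample class on $\overline Q_S$. Since $Q_S$ is smooth, there is a natural map $H_c^*(Q_S)\to IH^*(\overline Q_S)$. It respects the intersection pairing and the product with $\omega_c$. It sends the classes of compact subvarieties of dimension $d=\dim S$ to classes of type $(d,d)$.

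The Hodge--Riemann relations for intersection cohomology \cite{dCM05} say that $(-1)^d\int u\cup\bar u\geq0$ for a class $u$ of this type with $\omega_c\cup u=0$. By Lemma \ref{lem:primitive}, the form $h$ is therefore positive semi-definite on the span of the $u^j(x)$ with $q(x)=\rho$.

Identify the negative definite plane $\Gamma_\bR$ with the Euclidean plane by means of $-q$. Let $v_\theta$ be the vector with angle $\theta$ and $q(v_\theta)=-\rho$, and put $x_\theta=iv_\theta\in\Gamma_\bC$. Then
\[
q(x_\theta)=\rho\qquad\text{and}\qquad q(x_\theta-\overline{x_{\theta'}})=\rho\,|1+e^{i(\theta-\theta')}|^2 .
\]
Write $RR_X\pm RR_{X,D}=\sum_j r_jx^j$. By Lemma \ref{lem:polynomial}, the function
\[
\theta\longmapsto\sum_jr_j\rho^j\,|1+e^{i\theta}|^{2j}
\]
is positive definite on the circle. So its Fourier coefficients are non-negative:
\[
\sum_{j\geq k}r_j\,\rho^j\binom{2j}{j+k}\geq0\qquad\text{for all }k\geq0 .
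\]
The $r_j$ do not depend on $\rho$. Dividing by $\rho^k$ and letting $\rho$ tend to zero gives $r_k\geq0$.
\end{proof}

\section{Main Theorem}\label{sec:main}

We first state the theorem for $\bQ$-factorial terminal varieties, where the movable and the fixed part have classes in $H^2(X,\bQ)$.

\begin{theorem}\label{thm:main}
Let $X$ be a $\bQ$-factorial terminal primitive symplectic variety with $\chi(\dO_X)\neq0$. Assume that $X$ is smooth or that $b_2(X)\geq6$. Let $H$ be a big and nef line bundle on $X$.

Then $H$ has a non-trivial base divisor if and only if $H\sim M+F$, where $F$ is a prime divisor and $M$ is a movable Weil divisor such that
\[
q(M)=0,\qquad(M,F)>0,\qquad h^0(X,M)=RR_X(q(H)).
\]
In this case the fixed divisor of $H$ equals $F$, and a multiple of $M$ defines a Lagrangian fibration on a model of $X$.
\end{theorem}

The proof is given in Section \ref{sec:proof}. Two consequences hold for all symplectic singularities.

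\begin{corollary}\label{cor:general}
Let $X$ be a primitive symplectic variety with $\chi(\dO_X)\neq0$. Assume that a $\bQ$-factorial terminalization of $X$ is smooth or has $b_2\geq6$. This holds in particular if $b_2(X)\geq6$.

Then the fixed divisor of a big and nef line bundle $H$ on $X$ is zero or prime. If it is not zero, then the rational map defined by $|H|$ factors through a rational Lagrangian fibration.
\end{corollary}

\begin{proof}
Let $f\colon X'\to X$ be the terminalization. It is primitive symplectic, with $\chi(\dO_{X'})=\chi(\dO_X)$ and $b_2(X')\geq b_2(X)$. The fixed divisor of $H$ is the pushforward of that of $f^*H$. Now apply Theorem \ref{thm:main} to $f^*H$.
\end{proof}

\begin{corollary}\label{cor:sum}
Let $X$ be as in Corollary \ref{cor:general}, and let $H_1$ and $H_2$ be big and nef line bundles on $X$. Then $H_1+H_2$ has no base divisor.
\end{corollary}

\begin{proof}
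We may assume that $X$ is $\bQ$-factorial and terminal. Suppose that $H_1+H_2$ has a fixed divisor $F\neq0$. Then $F$ is prime and $q(H_1+H_2-F)=0$. The divisor $F$ lies in the base locus of one of the two summands, say $H_1$. So $H_1\sim M_1+F$ with $M_1$ movable. This gives $q(H_1+H_2-F)=q(M_1+H_2)\geq q(H_2)>0$, a contradiction.
\end{proof}

\section{Proof of the main theorem (Theorem \ref{thm:main})}\label{sec:proof}

The outline is that of \cite[Section 5]{Rie18}. Theorem \ref{thm:RR} replaces the monotonicity assumption. Lemma \ref{lem:component} replaces the argument which needs the base to be $\bP^n$.

Let $X$ and $H$ be as in the theorem. The polynomial $RR_X$ has non-negative coefficients, so it is strictly increasing on $\bR_{\geq0}$. For every Weil divisor $G$ with $q(G)\geq0$ on a model $X'$ of $X$, we have
\begin{equation}\label{eq:bound}
\chi(X',\dO_{X'}(G))\leq RR_X(q(G)).
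\end{equation}
For $b_2\geq6$, both statements follow from Theorem \ref{thm:RR}. For smooth $X$, the first is Jiang's theorem \cite{Jia23}. The second is then an equality, since all models are smooth.

By vanishing, and since $\chi(\dO_X)=RR_X(0)$ is a non-zero and non-negative integer,
\begin{equation}\label{eq:h0}
h^0(X,H)=RR_X(q(H))>RR_X(0)\geq1 .
\end{equation}
Write a general member of $|H|$ as $M+F$, where $F$ is the fixed divisor. Then $M$ is movable, and $M\neq0$ by \eqref{eq:h0}.

\begin{lemma}\label{lem:between}
Let $G$ be a $q$-nef Weil divisor with $M\leq G\leq M+F$ and $q(G)>0$. Then $G=M+F$.
\end{lemma}

\begin{proof}
By Proposition \ref{prop:models}, the divisor $G$ is big and nef on a model $X'$. Vanishing and \eqref{eq:bound} give
\[
RR_X(q(H))=h^0(X,H)=h^0(X',G)=\chi(X',\dO_{X'}(G))\leq RR_X(q(G)).
\]
Hence $q(H)\leq q(G)$.

Put $E=M+F-G\geq0$. Then $q(H)-q(G)=(H,E)+(G,E)$, and both terms are non-negative. So both vanish, and $q(E)=(H-G,E)=0$. The form $q$ is negative definite on the orthogonal complement of $H$ in $\NS(X)_\bR$. Thus $E$ is numerically trivial, and so $E=0$.
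\end{proof}

\begin{lemma}\label{lem:component}
Assume that $q(M)=0$. Then every prime divisor $F_0$ with $(M,F_0)>0$ satisfies $(M+F_0,F_0)\geq0$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a rational number $0<t<1$ such that $G=M+tF_0$ is orthogonal to $F_0$. The divisor $G$ is $q$-nef, and $q(G)=t(M,F_0)>0$.

Pass to a model $X'$ on which $G$ is big and nef. By the base point free theorem, there is a birational morphism $c\colon X'\to\overline X$ with $G=c^*\overline G$ and $\overline G=c_*G$ ample. The variety $\overline X$ is klt with trivial canonical bundle. The Fujiki relation gives $F_0\cdot G^{2n-1}=0$, so $c$ contracts $F_0$. Hence $\overline G=c_*M$ is an integral Weil divisor.

Run an $M$-MMP over $\overline X$, which terminates by \cite{BCHM10}. It contracts no divisor, since $M$ is movable. We may therefore assume that $M$ is $c$-nef. Then $R^ic_*\dO_{X'}(M)=0$ for $i>0$. Moreover, $c_*\dO_{X'}(M)=\dO_{\overline X}(\overline G)$, because $M=\lfloor c^*\overline G\rfloor$. Vanishing on $\overline X$ shows that $\dO_{X'}(M)$ has no higher cohomology. By \eqref{eq:bound},
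\[
h^0(X,H)=h^0(X',M)=\chi(X',\dO_{X'}(M))\leq RR_X(0).
\]
This contradicts \eqref{eq:h0}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $F\neq0$. Lemma \ref{lem:between}, applied to $G=M$, shows that $q(M)=0$. The class of $M$ is non-zero and lies in the closed positive cone, so $(M,F)=(M,H)>0$.

Choose a component $F_0$ of $F$ with $(M,F_0)>0$. By Lemma \ref{lem:component}, the divisor $M+F_0$ is $q$-nef, and
\[
q(M+F_0)=(M,F_0)+(M+F_0,F_0)>0 .
\]
Lemma \ref{lem:between} now gives $F=F_0$. We also have $h^0(X,M)=h^0(X,H)=RR_X(q(H))$. By Proposition \ref{prop:models} and Theorem \ref{thm:abundance}, a multiple of $M$ defines a Lagrangian fibration on a model of $X$.

Conversely, let $H\sim M+F$ be a decomposition as in the theorem. Then $h^0(X,M)=h^0(X,H)$ by \eqref{eq:h0}, so $|H|=|M|+F$. Since $M$ is movable, $F$ is the fixed divisor.
\end{proof}

\section{Discussion of the assumptions}\label{sec:discussion}

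The bound $b_2\geq6$ is needed for Lemma \ref{lem:reduction}. We do not know whether Theorem \ref{thm:main} holds for all singular $X$ with $b_2\leq5$. The condition $\chi(\dO_X)\neq0$ serves only to ensure that $h^0(X,H)\geq2$. Theorem \ref{thm:abundance} is used only to show that isotropic nef classes on projective deformations of $X$ are semiample.

It is essential that $H$ is a line bundle.

\begin{example}
Let $E_1$ and $E_2$ be elliptic curves. The surface $X=(E_1\times E_2)/\pm1$ has $b_2=6$ and $\chi(\dO_X)=2$. The image of $E_1\times\{0\}+\{0\}\times E_2$ is an ample Weil divisor with only one section up to scalars. So its fixed divisor is reducible.
\end{example}

Base divisors do occur on varieties which are not orbifolds.

\begin{example}
Let $S$ be a K3 surface with $\Pic(S)=\bZ h$ and $h^2\geq4$. Let $X$ be the moduli space of semistable sheaves on $S$ with Mukai vector $(0,kh,0)$, where $k\geq2$. It is a locally factorial terminal irreducible symplectic variety with $b_2=23$, and its singularities are not quotient singularities \cite{KLS06,PR23}.

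The support map $\pi\colon X\to|kh|$ has relative Picard number one. The theta divisor $\theta$ restricts to a principal polarization on its general fibre. So $H=\theta+m\,\pi^*\dO(1)$ is ample for large $m$, and every section of $H$ vanishes on the horizontal part of $\theta$.
\end{example}

In the singular case the base need not be $\bP^n$. So the number $h^0(X,M)$ in Theorem \ref{thm:main} cannot be replaced by the binomial coefficient of \cite{Rie18}.

\begin{example}
Let $S$ be an elliptic K3 surface with fibre $E$ and section $C$. Let $X=S^n/\mathfrak A_n$ with $n\geq3$. This is a $\bQ$-factorial terminal primitive symplectic variety with $b_2=22$.

For $m\geq2$, the line bundle $\dO_S(mE+C)^{\boxtimes n}$ descends to a big and nef line bundle $H$ on $X$. Its fixed divisor is the image of $C\times S^{n-1}$. The Lagrangian fibration has base $(\bP^1)^n/\mathfrak A_n$, and
\[
h^0(X,H)=\binom{m+n}n+\binom{m+1}n .
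\]
\end{example}

\section{Base divisors on manifolds}\label{sec:smooth}

For smooth $X$, the results quoted in the introduction turn Theorem \ref{thm:main} into the unconditional form of \cite[Theorem 4.7]{Rie18}. We record it together with the exact value of $q(F)$.

\begin{proposition}
Let $X$ be a projective irreducible symplectic manifold, and let $H$ be a big and nef line bundle with fixed divisor $F\neq0$. Then $F$ is prime and $H=mL+F$, where $m\geq2$ and $L$ is primitive, movable and isotropic. Moreover,
\[
q(F)=-2(L,F)<0\qquad\text{and}\qquad RR_X(q(H))=\binom{m+n}n .
\]
\end{proposition}

\begin{proof}
The base of the fibration in Theorem \ref{thm:main} is $\bP^n$ by \cite{OAI26b}. The pullback $L$ of $\dO(1)$ is primitive by \cite{KOS26}. So $M=mL$ and $h^0(X,H)=\binom{m+n}n$. This number exceeds $n+1$ by \eqref{eq:h0}, so $m\geq2$.

Since $L$ is movable, $F$ is also fixed in $|L+F|$. Thus $h^0(X,L+F)=n+1$. If $(L+F,F)\geq0$, then $L+F$ would be big and nef on a model, and it would have more than $n+1$ sections. Therefore $0<-2(L,F)/q(F)<2$. This number is an integer by \cite[Lemma 3.7]{Mar13}, so it equals one.
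\end{proof}

\begin{thebibliography}{BCHM10}

\bibitem[AH25]{AH25} D. Agostini, A. H\"oring, \emph{Fixed divisors on hyperk\"ahler manifolds}, arXiv:2511.11226.

\bibitem[Ana73]{Ana73} S. Anantharaman, \emph{Sch\'emas en groupes, espaces homog\`enes et espaces alg\'ebriques sur une base de dimension 1}, M\'em. Soc. Math. France 33 (1973).

\bibitem[Ari11]{Ari11} D. Arinkin, \emph{Cohomology of line bundles on compactified Jacobians}, Math. Res. Lett. 18 (2011).

\bibitem[BCHM10]{BCHM10} C. Birkar, P. Cascini, C. Hacon, J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[Bir12]{Bir12} C. Birkar, \emph{Existence of log canonical flips and a special LMMP}, Publ. Math. IH\'ES 115 (2012).

\bibitem[BL22]{BL22} B. Bakker, C. Lehn, \emph{The global moduli theory of symplectic varieties}, J. Reine Angew. Math. 790 (2022).

\bibitem[BLR90]{BLR90} S. Bosch, W. L\"utkebohmert, M. Raynaud, \emph{N\'eron models}, Springer, 1990.

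\bibitem[BS22]{BS22} T. Beckmann, J. Song, \emph{Second Chern class and Fujiki constants of hyperk\"ahler manifolds}, arXiv:2201.07767.

\bibitem[dCM05]{dCM05} M. de Cataldo, L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ec. Norm. Sup\'er. 38 (2005).

\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem[Elk89]{Elk89} R. Elkik, \emph{Fibr\'es d'intersections et int\'egrales de classes de Chern}, Ann. Sci. \'Ec. Norm. Sup\'er. 22 (1989).

\bibitem[EM26]{EM26} P. Engel, M. Mauri, \emph{Hyperk\"ahler SYZ conjecture}, arXiv:2610.12277.

\bibitem[Fin26]{Fin26} \emph{Finite covers and quotient singularities}, arXiv:2612.24504.

\bibitem[GKKP11]{GKKP11} D. Greb, S. Kebekus, S. Kov\'acs, T. Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES 114 (2011).

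\bibitem[GL87]{GL87} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. 90 (1987).

\bibitem[Jia23]{Jia23} C. Jiang, \emph{Positivity of Riemann--Roch polynomials and Todd classes of hyperk\"ahler manifolds}, J. Algebraic Geom. 32 (2023).

\bibitem[Kal06]{Kal06} D. Kaledin, \emph{Symplectic singularities from the Poisson point of view}, J. Reine Angew. Math. 600 (2006).

\bibitem[Kaw79]{Kaw79} T. Kawasaki, \emph{The Riemann--Roch theorem for complex $V$-manifolds}, Osaka J. Math. 16 (1979).

\bibitem[KL22]{KL22} L. Kamenova, C. Lehn, \emph{Non-hyperbolicity of holomorphic symplectic varieties}, arXiv:2212.11411.

\bibitem[KLS06]{KLS06} D. Kaledin, M. Lehn, C. Sorger, \emph{Singular symplectic moduli spaces}, Invent. Math. 164 (2006).

\bibitem[KM98]{KM98} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

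\bibitem[KMPP19]{KMPP19} M. Kapustka, G. Mongardi, G. Pacienza, P. Pokora, \emph{On the Boucksom--Zariski decomposition for irreducible symplectic varieties and bounded negativity}, arXiv:1911.03367.

\bibitem[KOS26]{KOS26} Y.-J. Kim, K. Oguiso, E. Shinder, \emph{Obstructions for codimension one multiple fibers of Lagrangian and Calabi--Yau fibrations}, arXiv:2608.10102.

\bibitem[KV26]{KV26} L. Kamenova, M. Verbitsky, \emph{Lagrangian fibrations on hyperk\"ahler manifolds have no multiple fibers in codimension one}, arXiv:2609.14804.

\bibitem[Liu26]{Liu26} Z. Liu, \emph{Smoothness criterion for Fano orbifolds and bases of Lagrangian fibrations}, arXiv:2610.20496.

\bibitem[LMP24]{LMP24} C. Lehn, G. Mongardi, G. Pacienza, \emph{The Morrison--Kawamata cone conjecture for singular symplectic varieties}, Selecta Math. 30 (2024), arXiv:2207.14754.

\bibitem[Mar13]{Mar13} E. Markman, \emph{Prime exceptional divisors on holomorphic symplectic varieties and monodromy reflections}, Kyoto J. Math. 53 (2013).

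\bibitem[Mat05]{Mat05} D. Matsushita, \emph{Higher direct images of dualizing sheaves of Lagrangian fibrations}, Amer. J. Math. 127 (2005).

\bibitem[May72]{May72} A. Mayer, \emph{Families of K-3 surfaces}, Nagoya Math. J. 48 (1972).

\bibitem[MX26]{MX26} N. M\"uller, Z. Xu, \emph{Lagrangian fibrations onto varieties with isolated quotient singularities}, J. Reine Angew. Math. (2026).

\bibitem[MZ13]{MZ13} D. Matsushita, D.-Q. Zhang, \emph{Zariski F-decomposition and Lagrangian fibration on hyperk\"ahler manifolds}, Math. Res. Lett. 20 (2013).

\bibitem[OAI26a]{OAI26a} OpenAI, \emph{The strong hyperk\"ahler SYZ conjecture}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26b]{OAI26b} OpenAI, \emph{Projective-space bases of Lagrangian fibrations}, preprint, 23 September 2026, \url{https://github.com/openai/math}.

\bibitem[OAI26c]{OAI26c} OpenAI, \emph{Numerical semiampleness of nef adjoint divisors}, preprint, 3 October 2026, \url{https://github.com/openai/math}.

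\bibitem[PR23]{PR23} A. Perego, A. Rapagnetta, \emph{Irreducible symplectic varieties from moduli spaces of sheaves on K3 and Abelian surfaces}, Algebr. Geom. 10 (2023).

\bibitem[Ray70]{Ray70} M. Raynaud, \emph{Faisceaux amples sur les sch\'emas en groupes et les espaces homog\`enes}, Lecture Notes in Math. 119, Springer, 1970.

\bibitem[Rie18]{Rie18} U. Rie\ss, \emph{Base divisors of big and nef line bundles on irreducible symplectic varieties}, arXiv:1807.05192.

\bibitem[Sac24]{Sac24} G. Sacc\`a, \emph{Compactifying Lagrangian fibrations}, preprint, 2024.

\bibitem[Schn23]{Schn23} C. Schnell, \emph{Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, preprint, 2023.

\bibitem[Schw20]{Schw20} M. Schwald, \emph{Fujiki relations and fibrations of irreducible symplectic varieties}, \'Epijournal G\'eom. Alg\'ebrique 4 (2020).

\bibitem[Tak95]{Tak95} K. Takegoshi, \emph{Higher direct images of canonical sheaves tensorized with semi-positive vector bundles by proper K\"ahler morphisms}, Math. Ann. 303 (1995).

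\end{thebibliography}

\end{document}
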